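# Singular modulation instability and completeness of the Darboux localized waves for the generalized coupled Fokas–Lenells equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yue and Chen constructed $N$-order localized waves of the generalized coupled Fokas–Lenells equation by the Darboux transformation. We prove a converse. Their plane wave is the only one in the unstable range whose modulation instability gain is unbounded. On this background, every bounded solution on an open time interval that is spatially localized at a single instant is a Darboux solution of finite order. No decay is assumed at other times, and the algebraic tails of rogue waves are allowed. In particular, no nonzero smooth compactly supported perturbation of this plane wave has a bounded solution, however short the time interval. On every other unstable equal-frequency plane wave, localization at two instants forces the Darboux form, while localization at one instant does not.

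## 1. Introduction

Modulation instability (MI) is the exponential growth of small disturbances of a continuous wave [2]. Linear theory gives the growth rate, or gain, of each disturbance frequency. In integrable models the nonlinear stage is usually studied through explicit localized waves: solitons, breathers, rogue waves and their interactions. The Darboux transformation (DT) produces them in every order, but one normally expects a general localized disturbance to contain radiation as well.

The Fokas–Lenells (FL) equation [3,4] is an integrable model for short pulses in optical fibers, and its coupled version [5] accounts for polarization. Solitons, breathers and rogue waves of the coupled equation were obtained in [6,7], and general higher-order rogue waves in [8]. Yue and Chen [1] studied the generalized coupled Fokas–Lenells (gc-FL) equation

$$
\begin{aligned}
iu_{xt}-i\alpha u_{xx}+2\gamma u_x-2\beta(2|u|^2+|v|^2)u_x-2\beta u\bar v v_x+4i\beta u&=0,\\
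iv_{xt}-i\alpha v_{xx}+2\gamma v_x-2\beta(2|v|^2+|u|^2)v_x-2\beta v\bar u u_x+4i\beta v&=0,
\end{aligned}\tag{1.1}
$$

with real $\alpha,\gamma$ and real $\beta\neq0$. They found that the plane wave $(c_1,c_2)e^{i(ax+bt)}$ is unstable for

$$0<C<2,\qquad C=a(c_1^2+c_2^2).$$

For $C=1$ they constructed $N$-order rogue waves interacting with bright–dark solitons or breathers.

Later work has added rogue wave patterns [9], real-spectrum Darboux limits [10] and a vectorial DT for the scalar equation [11]. Wang, Wang, Liu and Zhao [13] showed that a divergent MI gain is accompanied by Akhmediev breathers of arbitrarily large height. Inverse scattering on a nonzero background was developed for the scalar equation in [12], where solitons arise by assuming that the reflection coefficient vanishes. To our knowledge, none of this work shows that the explicit families exhaust an analytically defined class of solutions.

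The purpose of this paper is to prove such a statement. For $C=1$, a bounded solution that is localized at one interior instant is a Darboux solution. For all $0<C<2$, the same holds with two instants (Theorem 4.1). One instant is enough if and only if $C=1$, that is, exactly when the gain is unbounded (Theorem 4.2).

Several tools are adapted from earlier work. Sakhnovich [14] used Weyl functions to obtain uniqueness and unboundedness results for sine-Gordon equations, and Zhang [15] used scattering data to prove unique continuation from two times for KdV. We also use Bennewitz's proof of the local Borg–Marchenko theorem [16], Simon's $A$-equation [17], Uhlenbeck's factorization of rational loops [18], a gauge of the type used in [19], and cross products of adjoint eigenfunctions as in [20]. The new step is to show that, for $C=1$, boundedness alone makes the reflection coefficients vanish.

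Section 2 recalls the MI gain and defines localization. Section 3 constructs the scattering matrix and shows that reflectionless profiles come from the DT. Section 4 proves the main theorems, and Section 5 summarizes them.

## 2. Modulation instability of continuous waves

Let $q$ be a row vector in $\mathbb C^2$. The substitution $(u,v)=a^{-1/2}e^{2i\gamma t}q\big(a(x+\alpha t),2\beta t/a\big)$ turns (1.1) into

$$q_{xt}+i|q|^2q_x+i(q_xq^\dagger)q+2q=0,\tag{2.1}$$

and the plane wave into

$$q[0]=c\,e^{i(x+(2-2C)t)},\qquad |c|^2=C.\tag{2.2}$$

Throughout, $0<C<2$ and $\rho=\sqrt{C(2-C)}$. A *solution* is a function satisfying (2.1) with $q$, $q_x$ and $(q_x)_t$ continuous. The equation is invariant under constant unitary rotations of $q$ and under the reflection

$$q(x,t)\mapsto \bar q(-x,-t).\tag{2.3}$$

Putting $q=q[0](1+w)$ and linearizing gives $w_{xt}+iw_t+2iw_x=2C(w+\bar w)$. The dispersion relation is $(K^2-1)\Omega^2+4(C-1)K\Omega-4K^2=0$. Disturbances orthogonal to $c$ have real frequencies. Thus the gain is

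$$G(K)=\frac{2|K|\sqrt{\rho^2-K^2}}{1-K^2},\qquad |K|<\rho,$$

which is the expression of [1] up to a constant factor. It is bounded unless $C=1$, when $G=2|K|/\sqrt{1-K^2}$.

**Definition.** A profile $q\in C^2(\mathbb R,\mathbb C^2)$ is *localized* if

$$\partial_x^n\big[q(x)-c_\pm e^{ix}f_\pm(1/x)\big]=O(e^{-2\delta|x|}),\qquad x\to\pm\infty,\quad n=0,1,2,\tag{2.4}$$

for some $\delta>0$, vectors $c_\pm$ with $|c_\pm|^2=C$, and scalar functions $f_\pm$ holomorphic at $0$ with $f_\pm(0)=1$ and $\operatorname{Re}f_\pm'(0)=0$.

The case $f_\pm\equiv1$ is exponential localization. General $f_\pm$ allow the algebraic tails of rogue waves, and the condition on $f'_\pm(0)$ says that $|q|^2-C$ is integrable. The vectors $c_+$ and $c_-$ need not be parallel.

## 3. Scattering matrix and Darboux transformation for the gc-FL equation

In the Lax pair of [1], put $z=\lambda^2$ and $\zeta=1/z$, multiply the last two components by $\lambda$, and remove a scalar exponential. For $Y=(\phi,g)^T$, with $g$ a column in $\mathbb C^2$, the pair becomes $Y_x=UY$, $Y_t=VY$, where

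$$U=\begin{pmatrix}-2i\zeta&\zeta q_x\\ q_x^\dagger&0\end{pmatrix},\qquad V=i\begin{pmatrix}-z-|q|^2&q\\ -zq^\dagger&q^\dagger q\end{pmatrix}.\tag{3.1}$$

Let $J=\operatorname{diag}(-1,\zeta,\zeta)$. We call $X(\zeta)$ *$J$-unitary* if $X(\bar\zeta)^\dagger JX(\zeta)=J$. The propagators of both equations are $J$-unitary. Components are numbered $0,1,2$, with unit vectors $e_0,e_1,e_2$.

### 3.1. Jost solutions and scattering matrix

Let $q$ be a localized profile. To work at $+\infty$, rotate so that $c_+=(\sqrt C,0)$. Choose a smooth real $\theta(x)$ equal to $x+\operatorname{Im}f_+'(0)/x$ for large $x$, and set

$$W=\Gamma Y=\big(\phi+\tfrac i2q_xg,\ e^{i\theta}g\big)^T .$$

Then

$$W_x=\begin{pmatrix}-2i\zeta+\frac i2|q_x|^2&\big(\frac i2q_{xx}+\frac14|q_x|^2q_x\big)e^{-i\theta}\\ e^{i\theta}q_x^\dagger&i\theta_x-\frac i2q_x^\dagger q_x\end{pmatrix}W.$$

By (2.4), for $x\ge x_1\ge 1$ this reads

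$$W_x=(iA+B+E)W,\qquad A=\begin{pmatrix}\frac C2-2\zeta&-\frac{\sqrt C(2-C)}4&0\\-\sqrt C&1-\frac C2&0\\0&0&1\end{pmatrix}.\tag{3.2}$$

Here $B$ and $E$ are independent of $\zeta$, and $E=O(e^{-2\delta x})$. The matrix $B$ has the same block form as $A$, is holomorphic for complex $|x|\ge x_1$, and is $O(x^{-2})$. The same reduction applies at $-\infty$.

The eigenvalues of $A$ are

$$p_0=\tfrac12(1-2\zeta-k),\quad p_1=\tfrac12(1-2\zeta+k),\quad p_2=1,\qquad k^2=(2\zeta+1-C)^2+\rho^2 .$$

Near the real axis we use the branch that is positive on it. As eigenvectors we take $r_j=(1-\frac C2-p_j,\sqrt C,0)^T$ for $j=0,1$ and $r_2=e_2$, with dual rows $l_j$.

The branch points are $\zeta_b=(C-1-i\rho)/2$ and $\bar\zeta_b$. Let $\Sigma$ be the segment joining them. Off $\Sigma$ there is also the branch $k\sim2\zeta$. On it we write the indices $0,1$ as $f,s$, so that $p_f\sim-2\zeta$ and $p_s\to1-C/2$ at infinity. The function $k$ is real only on $\mathbb R\cup\Sigma$, and $|\operatorname{Im}k|<2|\operatorname{Im}\zeta|$ off the real axis. Hence

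$$\operatorname{Im}p_f>\operatorname{Im}p_s>0\quad(\operatorname{Im}\zeta<0,\ \zeta\notin\Sigma),\qquad \operatorname{Im}p_0=\operatorname{Im}p_1=-\operatorname{Im}\zeta\quad(\zeta\in\Sigma).\tag{3.3}$$

**Proposition 3.1.** *Consider the open set of points $(\zeta,k)$ at which*

$$\operatorname{Im}p_j>\max_l\operatorname{Im}p_l-\delta\qquad\text{and, if }j\ne2,\qquad p_j-p_{1-j}\notin-i[0,\infty).\tag{3.4}$$

*On this set there is a holomorphic family $Y_j^+$ of solutions of $Y_x=UY$ such that $e^{-ip_jx}\Gamma Y_j^+\to r_j$ as $x\to+\infty$, locally uniformly. The solution $Y_2^+$ depends only on $\zeta$. Moreover:*

*(a) For fixed $x$, $Y_j^+=O(|k|^{-n})$ as $k\to0$, for some $n$. If $f_+\equiv1$, the second condition in (3.4) can be replaced by $k\neq0$.*

*(b) Where $\operatorname{Im}p_j$ is maximal and $k\ne0$, the limit determines $Y_j^+$ uniquely. If $j\in\{f,s,2\}$ and $r_j$ is rescaled to have a nonzero limit at infinity, then $e^{-ip_jx}Y_j^+$ converges for each $x$ as $\zeta\to\infty$ in this region.*

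*Proof.* First let $E=0$. For $j=2$ the solution is explicit. For $j=0,1$ put $\nu=p_j-p_{1-j}$, and choose $|\chi|\le\pi/2$ with $\operatorname{Im}(\nu e^{i\chi})>0$. In the upper $2\times2$ block, and for $\operatorname{Re}x\ge x_1$, solve

$$\mu(x)=r_j-\int_x^{x+e^{i\chi}\infty}e^{i(A-p_j)(x-y)}B(y)\mu(y)\,dy .$$

The exponential equals $I-(A-p_j)(e^{i\nu(y-x)}-1)/\nu$ and is bounded on the ray. Since $B$ is integrable there, the Neumann series converges. Its sum is holomorphic, does not depend on $\chi$ by Cauchy's theorem, and tends to $r_j$ as $x\to+\infty$. Thus $W^{\rm ref}=e^{ip_jx}\mu$ is the required solution.

On a ray starting at a real point, and for small $k$, the exponential is $O(\min(|y|,|k|^{-1}))$. Gronwall's inequality gives

$$|\mu|\le \text{const}\cdot\exp\Big(\text{const}\int\min(|y|,|k|^{-1})\,|y|^{-2}|dy|\Big)=O(|k|^{-n}).$$

If $f_+\equiv1$, then $B=0$ and $\mu=r_j$, with no restriction on $\nu$.

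To restore $E$, let $\Phi(x,y)$ be the propagator of $iA+B$, and solve

$$W(x)=W^{\rm ref}(x)-\int_x^\infty\Phi(x,y)E(y)W(y)\,dy .$$

For $y\ge x\geq x_1$ we have $\|\Phi(x,y)\|\le\text{const}\cdot e^{(\max_l\operatorname{Im}p_l+\delta/2)(y-x)}$, locally uniformly in $\zeta$. The Volterra kernel for $e^{-ip_jx}W$ is therefore $O(e^{-\delta y/2})$. This proves existence and (a).

Under the hypothesis of (b), $e^{i(A-p_j)(x-y)}$ is bounded for real $y\ge x$. Any solution with the stated limit then satisfies the ordinary Volterra equation on $[x,\infty)$ with the full integrable perturbation, so it is unique. As $\zeta\to\infty$, the spectral projections of $A$ converge, and each $p_j-p_l$ either converges or tends to infinity in the closed upper half-plane. Each term of the Neumann series converges by the Riemann–Lebesgue lemma, and the series is uniformly dominated. ∎

The same proof gives solutions $Y_j^-$ normalized at $-\infty$. It also gives row solutions $Z_j^\pm$ of $Z_x=-ZU$ with $e^{ip_jx}Z_j^\pm\Gamma^{-1}\to l_j$. The domain of $Z_j^-$ is (3.4). The domain of $Y_j^-$ and $Z_j^+$ is (3.4) with every $p_l$ replaced by $-p_l$.

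All these functions are holomorphic near the real axis. There we set

$$F^\pm=(Y_0^\pm,Y_1^\pm,Y_2^\pm),\qquad P=\operatorname{diag}(p_0,p_1,p_2),\qquad S=(F^+)^{-1}F^-.$$

The rows of $(F^\pm)^{-1}$ are the $Z_j^\pm$, so $S_{jl}=Z_j^+Y_l^-$. For small $|\zeta|$, the matrix $F^\pm e^{-iPx}$ and its inverse are uniformly bounded on $\pm x\ge0$. By uniqueness,

$$Z_0^\pm(x,0)=(1,0,0).\tag{3.5}$$

For real $\zeta\ne0$ the $p_j$ are real and distinct. The matrix $(F^\pm)^\dagger JF^\pm$ is independent of $x$, while its $(j,l)$ entry is $e^{i(p_l-p_j)x}$ times a function converging at $\pm\infty$. So it is diagonal. It follows that $S^{-1}$ and $S^\dagger$ differ by invertible diagonal factors, and

$$(S^{-1})_{jl}\equiv0\iff S_{lj}\equiv0.\tag{3.6}$$

The reflection (2.3) sends $Y(x)$ to $\bar Y(-x)$ for real $\zeta$. It therefore replaces $S$ by $\bar S^{-1}$, up to diagonal factors.

We call the profile *reflectionless* if $S$ is diagonal.

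**Proposition 3.2.** *The profile is reflectionless if $S_{10}\equiv S_{20}\equiv0$, or if $S_{10}\equiv S_{01}\equiv0$.*

*Proof.* Since $p_s$ has a real limit, $Z_s^+$, $Y_s^-$, $Z_2^+$ and $Y_2^-$ are holomorphic for all large $\zeta$ with $\operatorname{Im}\zeta\le0$. The index $s$ equals $1$ at the right end of the real axis and $0$ at the left end. Continuing $Z_s^+Y_2^-$ and $Z_2^+Y_s^-$ from one end to the other gives

$$S_{02}\equiv0\iff S_{12}\equiv0,\qquad S_{20}\equiv0\iff S_{21}\equiv0.\tag{3.7}$$

In the first case, $e_0$ is an eigenvector of $S$ and hence of $S^{-1}$. Then (3.6) gives $S_{01}\equiv S_{02}\equiv0$, and (3.7) removes the remaining entries.

In the second case, (3.6) gives $(S^{-1})_{01}\equiv0$, that is, $S_{02}S_{21}\equiv S_{01}S_{22}\equiv0$. One of these two analytic factors vanishes identically. By (3.7), the last column or the last row of $S$ has no off-diagonal entries. The same is true of $S^{-1}$, and (3.6) shows that $S$ is diagonal. ∎

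### 3.2. Darboux transformation for the gc-FL equation

We recall the one-fold DT of [7,1] in the gauge (3.1). Let $\operatorname{Im}\zeta_1<0$ and $z_1=1/\zeta_1$, and let $Y_1=(\phi_1,g_1)^T\ne0$ solve the Lax pair at $\zeta_1$. With $\Delta=|g_1|^2-\bar z_1|\phi_1|^2$, put

$$q[1]=q-\frac{(z_1-\bar z_1)\phi_1g_1^\dagger}{\Delta},\qquad
T_1=I-\frac{z_1-\bar z_1}{z-\bar z_1}\begin{pmatrix}-\bar z_1|\phi_1|^2/\Delta&\phi_1g_1^\dagger/\Delta\\-z\bar\phi_1g_1/\bar\Delta&g_1g_1^\dagger/\bar\Delta\end{pmatrix}.\tag{3.8}$$

Then $q[1]$ solves (2.1), and $T_1$ maps solutions of the Lax pair of $q$ to solutions of that of $q[1]$. Direct multiplication shows that $T_1$ is $J$-unitary and that

$$\det T_1=\frac{z-z_1}{z-\bar z_1},\qquad T_1|_{\zeta_1}Y_1=0,\qquad T_1|_{\zeta=0}=L(q[1]-q),\quad L(w)=\begin{pmatrix}1&0\\w^\dagger&I\end{pmatrix}.$$

A *Darboux solution* $q[N]$ is the result of $N\ge0$ such steps applied to a plane wave (2.2). Its parameters $\zeta_1,\dots,\zeta_N$ may coincide. The $N$-order waves of [1] have $C=1$ and all $\zeta_j=\zeta_b=-i/2$, that is, $\lambda=1+i$.

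Since $z_1$ is not real, $\Delta\neq0$. Thus $q[1]-q$ and the coefficients of $T_1$ are real analytic functions of the line through $Y_1$, a point of the compact projective plane. Every Darboux solution is therefore bounded and real analytic on $\mathbb R^2$, and each of its $x$-derivatives is bounded.

**Proposition 3.3.** *A Darboux solution with no parameter in $\Sigma\setminus\{\zeta_b\}$ is localized at every time.*

*Proof.* Fix $t$, rotate the seed to $(\sqrt Ce^{ix},0)$, and let $\Lambda=\operatorname{diag}(1,e^{ix},e^{ix})$. Call a Darboux profile $q^r$ *rational* if $\hat D=\Lambda T_n\cdots T_1\Lambda^{-1}$ is rational in $x$ and has the block form of $A$. Then $q^r=(e^{ix}R(x),0)$ with $R$ rational and bounded.

Fix a real $\zeta\ne0$. Both $\hat D$ and $\hat D^{-1}$ are bounded, so $\hat D_x=O(x^{-2})$. The coefficient matrices of the equations for $\Lambda Y$, for $q^r$ and for the seed, are therefore similar up to $O(x^{-2})$. The trace of the square of such a matrix is $2\zeta|q_x|^2-4\zeta^2-2$. Hence $|R|^2=C+O(x^{-2})$, and $q^r$ is localized.

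We show by induction that, as $x\to+\infty$, $q[n]$ and its first two derivatives are exponentially close to those of a rational profile $q^r$. The case $x\to-\infty$ is identical.

In the variable $\Lambda Y$, the propagator for $q^r$ is $\hat D(x,\zeta)e^{x\hat U_0(\zeta)}\hat D(0,\zeta)^{-1}$, where the constant matrix $\hat U_0$ has eigenvalues $ip_j$. Its constant Laurent coefficient at $\zeta_{n+1}$ is a sum of rational functions of $x$ times $e^{ip_jx}$. The terms with a given exponent solve the equation separately. Hence there is a fundamental matrix $\mathcal R(x)e^{iP'x}$, where $\mathcal R$ is rational and block diagonal. Here $P'$ is diagonal, its first two entries lie in $\{p_0,p_1\}$, and its last entry is $p_2$. By (3.3) and the hypothesis, distinct entries of $P'$ have distinct imaginary parts.

For $q[n]$, the vector $\mathcal R^{-1}\Lambda Y$ satisfies a system whose matrix is $iP'$ plus an exponentially small term. Levinson's integral equation [21, Ch. 3, §8] gives it a fundamental matrix $(I+O(e^{-\delta'x}))e^{iP'x}$ with $\delta'>0$. Keeping the dominant exponent, we see that the line through $Y_{n+1}$ is exponentially close to the line through a solution $Y^r$ for $q^r$ with a single exponent.

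The transform of $q^r$ by $Y^r$ is rational by (3.8), and it is exponentially close to $q[n+1]$. The estimates for the derivatives follow by differentiating (3.8) and using $Y_x=UY$. ∎

**Theorem 3.1.** *Every reflectionless localized profile is the value at $t=0$ of a Darboux solution.*

*Proof.* Let $F^0$ be the matrix $F^+$ of the plane wave $q^0=c_+e^{ix}$, and define $D=F^+(F^0)^{-1}$ near the real axis. It maps solutions for $q^0$ to solutions for $q$, and tends to $I$ as $x\to+\infty$ for real $\zeta$. Consequently

$$D\text{ is }J\text{-unitary},\qquad\det D=1,\qquad D|_{\zeta=0}=L(q-q^0).$$

It does not depend on the ordering or scaling of the $r_j$. We first prove that $D$ is rational in $\zeta$.

*Continuation off $\Sigma$.* Since $S$ is diagonal, near the real axis we have

$$Y_2^+=\frac{Y_2^-}{Z_2^+Y_2^-},\qquad Z_f^+=\frac{Z_f^-}{Z_f^-Y_f^+},\qquad Y_s^+=\omega\,(Z_2^+\times Z_f^+)^T,\tag{3.9}$$

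where $\omega$ is the determinant of $F^0$ with columns ordered $f,s,2$. By (3.3), the first formula continues $Y_2^+$ meromorphically to the whole lower half-plane. The other two, together with $Y_f^+$, continue $D$ meromorphically to the lower half-plane minus $\Sigma$.

*Continuation across $\Sigma$.* Take a thin neighborhood of the lower half of $\Sigma$, and delete the vertical ray going down from $\zeta_b$. On the remaining set, $k$ continues from the real axis with $\operatorname{Re}k>0$, and (3.4) holds for both $j=0$ and $j=1$. So $(Y_0^+,Y_1^+,Y_2^+)(F^0)^{-1}$ is meromorphic there. It agrees with the previous continuation on both sides of $\Sigma$, because each side meets the real axis.

Thus $D$ is single-valued and meromorphic on a punctured disc about $\zeta_b$. By Proposition 3.1(a), it is bounded by a power of $|k|^{-1}$ off the deleted ray, and hence also on it. So $\zeta_b$ is at most a pole.

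*Behavior at infinity.* By Proposition 3.1(b), the two denominators in (3.9) have limits as $\zeta\to\infty$ in the closed lower half-plane. On the real axis they are diagonal entries of the diagonal matrices $S$ and $S^{-1}$, both of which are bounded there. The limits are therefore nonzero, and $D$ is bounded near infinity in the closed lower half-plane.

The identity $D(\zeta)=J^{-1}[D(\bar\zeta)^\dagger]^{-1}J$ continues $D$ to the upper half-plane with growth $O(\zeta)$. Hence $D$ is rational, with no pole on $\mathbb R\cup\{\infty\}$. Its poles and their orders do not depend on $x$, since the propagators in $x$ are entire in $\zeta$.

*Factorization.* Multiply $D$ by scalar factors $(z-z_j)/(z-\bar z_j)$ to remove its poles in $\operatorname{Im}\zeta<0$. This preserves $J$-unitarity, the value at $\zeta=0$ and the mapping property. Now $\det D$ is independent of $x$ and has a finite number $N$ of zeros in $\operatorname{Im}\zeta<0$.

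If $\zeta_1$ is such a zero, choose a nonzero solution $Y_1$ for $q^0$ with $D(0,\zeta_1)Y_1(0)=0$. Then $D(x,\zeta_1)Y_1(x)=0$ for all $x$. Extend $Y_1$ to all $t$ by the Lax pair. The matrix $T_1^{-1}$ has a simple pole at $\zeta_1$, and the range of its residue is spanned by $Y_1$. So $DT_1^{-1}$ has no pole there. It has all the properties of $D$, with $q[1]$ in place of $q^0$ and $N-1$ in place of $N$.

After $N$ steps, the remaining matrix is invertible in the closed lower half-plane. By $J$-unitarity it has no pole on the sphere, so it equals its value $L(w)$ at $\zeta=0$, where $w=q-q[N](\cdot,0)$. The first entry of $L(w)^\dagger JL(w)=J$ reads $-1+\zeta|w|^2=-1$. Hence $w=0$. ∎

## 4. Completeness of the localized waves for the gc-FL equation

Let $q$ be a bounded solution on $\mathbb R\times[0,\tau]$ whose initial profile is localized. Equation (2.1) gives $\partial_t|q_x|\le2|q|$, so $q_x$ is bounded as well. Define $M(x,t,\zeta)$ by $M_t=VM$ and $M|_{t=0}=I$. The zero-curvature equation and the trace of $V$ give

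$$M_x=U(x,t)M-MU(x,0),\qquad\det M=e^{-izt}.\tag{4.1}$$

For a solution of $Y_t=VY$, the ratio $m=g/\phi$ obeys

$$m_t=iz(m-q^\dagger)+i|q|^2m+i(q^\dagger-m)\,qm.\tag{4.2}$$

We work in the sector

$$\mathcal S=\{0<|\zeta|<\varepsilon,\ \pi/8\le\arg\zeta\le7\pi/8\},$$

with $\varepsilon$ small. There $\operatorname{Im}z\le-|z|/3$. Let $\gamma_1$ and $\gamma_2$ be the rays $\arg\zeta=\pi/4$ and $\arg\zeta=3\pi/4$ in $\mathcal S$. Near zero,

$$p_1-p_0=1+2(1-C)\zeta+2\rho^2\zeta^2+O(\zeta^3),\qquad p_2-p_0=1+(2-C)\zeta+O(\zeta^2).\tag{4.3}$$

On each ray, both imaginary parts have a fixed sign and are at least a constant times $|\zeta|^2$ in modulus.

**Proposition 4.1.** *There is a bounded vector $y(x,t,\zeta)=(1,m)^T$, holomorphic in $\zeta\in\mathcal S$, with the following properties.*

*(a) $M$ is bounded on $\mathbb R\times[0,\tau]\times\mathcal S$, and $M(x,t)y(x,0)=\varphi(x,t)y(x,t)$ with $|\varphi|\asymp e^{t\operatorname{Im}z}$.*

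*(b) Let $H=F^\pm e^{-iPx}$ be formed at $t=0$. Suppose that $H$ and $H^{-1}$ are uniformly bounded for small $|\zeta|$ on a half-line with endpoint $x_0$. Put $\sigma=H^{-1}y(\cdot,0)$. Then $\sigma_0=1+O(\zeta)$ on that half-line. If $j\in\{1,2\}$ and $e^{i(p_j-p_0)x}$ grows along the half-line for $\zeta\in\gamma_n$, then*

$$\sigma_j(x_0)=O(|z|^2e^{\tau\operatorname{Im}z})\quad\text{on }\gamma_n .$$

*Proof.* Solve (4.2) backward from $m(x,\tau)=0$. We have

$$\partial_t|m|\ge\tfrac13|z||m|-|z||q|-|q||m|^2 .$$

For large $|z|$, the right side is positive at $|m|=3\sup|q|+1$. So $|m|$ never reaches this value, and $m$ exists on $[0,\tau]$ and is holomorphic in $\zeta$. The relation in (a) holds with

$$\varphi=\exp\int_0^t(-iz-i|q|^2+iqm)\,dt'.$$

For any solution $(\phi,g)^T$ of $Y_t=VY$, the variables $\phi$ and $h=g-m\phi$ satisfy

$$h_t=i(q^\dagger-m)\,qh,\qquad\phi_t=(-iz-i|q|^2+iqm)\phi+iqh.\tag{4.4}$$

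The first equation has bounded coefficients, and $\operatorname{Re}(-iz)<0$. Hence $M$ is bounded, which proves (a).

Next differentiate $y(x,0)=\varphi(x,\tau)M(x,\tau)^{-1}e_0$ in $x$. By (4.1), modulo multiples of $y$,

$$y_x-U(x,0)y\equiv-\varphi(x,\tau)M(x,\tau)^{-1}\big(0,q_x^\dagger(x,\tau)\big)^T.$$

The first equation in (4.4), solved backward, shows that $M^{-1}(0,q_x^\dagger)^T$ is a multiple of $y$ plus a bounded vector. Thus, for some scalar $\kappa$,

$$y_x=(U-\kappa)y+O(e^{\tau\operatorname{Im}z})\qquad\text{at }t=0,\text{ uniformly in }x.$$

By (3.5) and the Schwarz lemma, $\sigma_0=1+O(\zeta)$ uniformly on the half-line. The ratio $\eta=\sigma_j/\sigma_0$ is therefore bounded, and

$$\eta_x=i(p_j-p_0)\eta+O(e^{\tau\operatorname{Im}z}).$$

Integrating from the infinite end of the half-line gives $\eta(x_0)=O\big(e^{\tau\operatorname{Im}z}/|\operatorname{Im}(p_j-p_0)|\big)$. Now (b) follows from (4.3). ∎

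**Proposition 4.2.** *A reflectionless localized profile is the initial value of at most one bounded solution on $\mathbb R\times[0,\tau]$.*

*Proof.* Let $q$ and $\tilde q$ be two such solutions. Since $S$ is diagonal, $H=F^+e^{-iPx}$ and $H^{-1}$ are bounded on the whole line. For each $x$, each ray and each $j\in\{1,2\}$, Proposition 4.1(b) applies to one of the two half-lines starting at $x$. So $y$ and $\tilde y$ are both close to multiples of $He_0$. As their first components equal $1$,

$$y(x,0)-\tilde y(x,0)=O(|z|^2e^{\tau\operatorname{Im}z})\quad\text{on }\gamma_1\cup\gamma_2.\tag{4.5}$$

Fix $x$ and $t<\tau$, and put $X=M\tilde M^{-1}$. It is entire in $z$, of exponential type and $J$-unitary, with determinant $1$. The matrix $Q=(\tilde y(x,t),\tilde Me_1,\tilde Me_2)$ is bounded, and $|\det Q|=|e^{-izt}/\tilde\varphi|\asymp1$. Also

$$XQ=\big(M\tilde y(x,0)/\tilde\varphi,\ Me_1,\ Me_2\big)$$

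is bounded on both rays, by (4.5) and Proposition 4.1(a). So $X$ is bounded on these rays, and it is $O(z)$ on their conjugates by $J$-unitarity. The Phragmén–Lindelöf principle, applied in four right-angled sectors, shows that $X$ is a polynomial in $z$. Being bounded on a ray, it is independent of $z$.

A $J$-unitary matrix independent of $z$ has the form $\operatorname{diag}(X_0,X_1)$, with $|X_0|=1$ and $X_1$ unitary. The upper right block of $X_t=VX-X\tilde V$ gives $qX_1=X_0\tilde q$. The diagonal blocks then give $X_t=0$. Thus $X=I$ and $q=\tilde q$. ∎

**Theorem 4.1.** *Let $q$ be a bounded solution of (2.1) on $\mathbb R\times\mathcal I$, where $\mathcal I$ is an interval of positive length. Assume one of the following.*

1. *$C=1$, and $q(\cdot,t_0)$ is localized at one interior point $t_0$ of $\mathcal I$. If $f_\pm\equiv1$, then $t_0$ may also be an endpoint.*
2. *$0<C<2$, and $q(\cdot,t)$ is localized at two distinct times.*

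*Then $q$ coincides on $\mathbb R\times\mathcal I$ with a Darboux solution $q[N]$. In particular, it extends to a bounded real analytic solution on $\mathbb R^2$.*

*Proof.* It suffices to show that one localized profile of $q$ is reflectionless. Theorem 3.1 then supplies a Darboux solution with that profile. Proposition 4.2 identifies it with $q$ at later times and, through (2.3), at earlier times.

**Case 1. One instant, $C=1$.**

Take $t_0=0$ and $[0,\tau]\subset\mathcal I$, using (2.3) if necessary. The linear term of $p_1-p_0$ in (4.3) now vanishes. So $\operatorname{Im}(p_1-p_0)$ is positive on $\gamma_1$ and negative on $\gamma_2$, while $\operatorname{Im}(p_2-p_0)$ is positive on both. Consider the bounded holomorphic function

$$\psi(\zeta)=Z_1^+(0,\zeta)\,y(0,0,\zeta),\qquad\zeta\in\mathcal S.$$

On $\gamma_2$, the exponential $e^{i(p_1-p_0)x}$ grows as $x\to+\infty$. Proposition 4.1(b), applied to $F^+$ on $[0,\infty)$, gives

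$$\psi=O(e^{-\tau|z|/2})\quad\text{on }\gamma_2.\tag{4.6}$$

On $\gamma_1$, both exponentials grow as $x\to-\infty$. The same proposition, applied to $F^-$ on $(-\infty,0]$, gives $y=(1+O(\zeta))Y_0^-+O(e^{-\tau|z|/2})$ at $x=t=0$, with a scalar prefactor. Hence

$$\psi=(1+O(\zeta))S_{10}+O(e^{-\tau|z|/2})\quad\text{on }\gamma_1.\tag{4.7}$$

Multiply $\psi$ by $\exp(i\tau e^{i\pi/8}z/2)$, whose modulus is $\exp\big(\frac\tau2|z|\sin(\arg\zeta-\frac\pi8)\big)$. The product is bounded on $\arg\zeta=\pi/8$, and on $\gamma_2$ by (4.6). It has exponential type in $z$, and the angle between these rays is $5\pi/8<\pi$. By the Phragmén–Lindelöf principle it is bounded between them.

So $\psi$ is exponentially small on $\gamma_1$, and by (4.7) so is $S_{10}$. But $S_{10}$ is holomorphic at $\zeta=0$. Therefore $S_{10}\equiv0$.

If $0$ is an interior point, apply the same argument to the reflected solution (2.3). It gives $(S^{-1})_{10}\equiv0$, and so $S_{01}\equiv0$ by (3.6). If instead $f_\pm\equiv1$, Proposition 3.1(a) lets us continue $Z_1^+Y_0^-$ up the upper half of $\Sigma$, once around $\bar\zeta_b$, and back. This exchanges $p_0$ and $p_1$, so again $S_{01}\equiv0$. In either case the profile is reflectionless by Proposition 3.2.

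**Case 2. Two instants, $0<C<2$.**

Let the instants be $0$ and $\tau$. By (4.1), the matrices

$$d^\pm=F^\pm(\tau)^{-1}M(x,\tau)F^\pm(0)$$

are independent of $x$. They are holomorphic for $0<|\zeta|<\varepsilon$. For fixed $\zeta$, $M$ is bounded in $x$, so $e^{iPx}d^\pm e^{-iPx}$ is bounded on $\pm x\ge0$. For $j\ne l$, the function $p_j-p_l$ is nonconstant and real on $\mathbb R$, so its imaginary part takes both signs near $0$. Thus $d^\pm_{jl}$ vanishes on an open set, and $d^\pm=\operatorname{diag}(d_0^\pm,d_1^\pm,d_2^\pm)$.

Now take $\zeta\in\mathcal S$ and $x=0$. Apply $Z_0^\pm(\tau)$ to the relation in Proposition 4.1(a) and use (3.5). This gives $d_0^\pm=\varphi(0,\tau)(1+O(\zeta))$, so $|d_0^\pm|\asymp e^{\tau\operatorname{Im}z}$. All the $d_j^\pm$ are bounded because $M$ is, and $|d_0^\pm d_1^\pm d_2^\pm|\asymp e^{\tau\operatorname{Im}z}$ by (4.1). Hence $d_1^\pm$ and $d_2^\pm$ are bounded away from zero.

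The identity $d^+S(0)=S(\tau)d^-$ now yields

$$S_{j0}(0)=S_{j0}(\tau)\,d_0^-/d_j^+=O(e^{\tau\operatorname{Im}z}),\qquad j=1,2.$$

These functions are holomorphic at $\zeta=0$, so they vanish identically. The profile at $t=0$ is reflectionless by Proposition 3.2. ∎

The next theorem shows that the condition $C=1$ in Case 1 cannot be removed.

**Theorem 4.2.** *Let $w\in C_c^\infty(\mathbb R,\mathbb C^2)$ be nonzero.*

*(a) If $C=1$, the initial value $ce^{ix}+w$ has no bounded solution on any strip $\mathbb R\times[0,\tau]$. The sum of $w$ and any localized Darboux profile has no bounded solution on any strip $\mathbb R\times(-\tau,\tau)$.*

*(b) If $C\ne1$ and $w$ is everywhere parallel to $c$, then $ce^{ix}+w$ has a bounded solution on some strip $\mathbb R\times[-\tau,\tau]$. It is not a Darboux solution.*

*Proof.* Darboux profiles are real analytic and $w$ is not. This proves the last assertion of (b) and, with Theorem 4.1, proves (a).

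For (b), a rotation reduces the problem to the scalar equation $q_{xt}+2i|q|^2q_x+2q=0$. Call the initial value $q_0$, and let $\operatorname{supp}w\subset(-\ell,\ell)$. It suffices to treat $t\ge0$. Negative times follow from (2.3), and $q$, $q_x$ and $(q_x)_t$ match at $t=0$.

Suppose $C<1$. Then $\operatorname{Im}k\ge0$ for small $\zeta$ in the upper half-plane, so $e^{ikx}$ is bounded for $x\ge0$. For $C>1$, exchange left and right in what follows.

*Existence.* For $q\in C[0,1]$, let $\mathcal N(x,q)$ be the solution $\xi$ of

$$\xi_t=-2i|q|^2\xi-2q,\qquad\xi(0)=q_0'(x).$$

This map is locally Lipschitz in $q$, and $\|\mathcal N\|\le|q_0'(x)|+2\|q\|$. So the differential equation $q_x=\mathcal N(x,q)$ in $C[0,1]$ has a solution for all $x$ that equals the plane wave for $x\le-\ell$. It solves the initial value problem and is $C^1$ in $t$. We must bound it uniformly in $x$.

*A Weyl function.* Let $(\phi,g)^T$ solve the $x$-equation with value $(1,\bar q/(1-p_0))^T$ at $x=-\ell$, and put $m=g/\phi$. The relation $p_0^2-(1-2\zeta)p_0-(2-C)\zeta=0$ shows that $m$ satisfies (4.2) at $x=-\ell$. By the zero-curvature equation it does so for every $x$.

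For fixed $x$, the function $h=m-\bar q$ is holomorphic near $\zeta=0$, uniformly in $t$, and vanishes at $\zeta=0$. Equation (4.2) becomes

$$h_t+\bar q_t=izh+i|q|^2\bar q-iqh^2.\tag{4.8}$$

At $t=0$ we have $h=O(\zeta)$ uniformly in $x\in\mathbb R$, for small $\zeta$ in the upper half-plane. This is immediate for $x\le\ell$. For $x\ge\ell$ it follows from

$$e^{-ip_0x}\binom\phi g=a_0(\zeta)\binom1{\bar q/(1-p_0)}+a_1(\zeta)e^{ikx}\binom{1-p_1}{\bar q},$$

where $a_0$ and $a_1$ are holomorphic, $a_0(0)=1$ and $a_1(0)=0$.

*The uniform bound.* Write $h=\sum_{n\ge0}h_n(t)(iz)^{-n-1}$ and $\mathcal A(t,s)=\sum_{n\geq0} h_n(t)s^n/n!$. Then $h=\int_0^\infty e^{-izs}\mathcal A\,ds$ when $-\operatorname{Im}z$ is large. At $t=0$, the bound $h=O(1/z)$ holds on a fixed half-plane $\operatorname{Im}z<-\text{const}$. By the Paley–Wiener theorem, $\|\mathcal A(0,\cdot)\|_{L^2(0,1)}$ is bounded independently of $x$.

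Comparing powers of $z$ in (4.8) gives

$$\bar q_t=\mathcal A(t,0)+i|q|^2\bar q,\qquad \mathcal A_t=\mathcal A_s-iq\int_0^s\mathcal A(t,s')\mathcal A(t,s-s')\,ds'.$$

Put $\mathcal E(t)=|q(x,t)|+\|\mathcal A(t,\cdot)\|_{L^2(0,1-t)}$. For $s\le1-t$, the convolution is at most $\mathcal E(t)^2$ in modulus. Integrate the second equation along $t+s=\text{const}$, and use $\partial_t|q|\le|\mathcal A(t,0)|$. This gives

$$\mathcal E(t)\le K_0+2\int_0^t\mathcal E(t')^3dt',$$

with $K_0\ge1$ independent of $x$. Hence $|q|\le2K_0$ for $0\le t\le1/(16K_0^2)$. ∎

## 5. Summary and discussions

For bounded solutions of the gc-FL equation on an unstable equal-frequency plane wave, we have proved the following.

- Unbounded gain ($C=1$) and localization at one interior instant $\Longrightarrow$ Darboux solution of finite order.
- Any $0<C<2$ and localization at two instants $\Longrightarrow$ Darboux solution of finite order.
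- Bounded gain ($C\neq1$) $\Longrightarrow$ some solutions localized at one instant are not Darboux solutions.

Conversely, a Darboux solution is localized at all times if its parameters avoid $\Sigma\setminus\{\zeta_b\}$, the spectrum of the Akhmediev breathers. So on the background of [1], the DT with arbitrary spectral parameters generates every bounded localized wave. Each of these waves is also rigid: after any nonzero smooth compactly supported change of its profile, no bounded solution exists on any time interval around that instant.

The proof uses the tail condition (2.4) to make the scattering matrix analytic and to control the branch points. It makes no claim about general Schwartz perturbations, unbounded solutions, or backgrounds with two different frequencies.
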